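\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\CA{\mathcal{CA}}
\def\HH{\mathcal{H}^{d-1}}
\def\p{\varphi}
\def\eps{\varepsilon}
\def\loc{\mathrm{loc}}
\def\restr{\mathbin{\llcorner}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Exc}{Exc}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{Gaps and differentiability of the stable norm\\ in rough periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
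\maketitle

\begin{abstract}
We study the stable norm of a periodic, lower semicontinuous interfacial energy whose
integrand is differentiable in the normal but only Borel in the space variable.
In every dimension, we prove that the subdifferential at $p$ spans exactly the space
generated by the periods of the gaps left by the plane-like minimizers in the direction $p$.
In particular the stable norm is differentiable in totally irrational directions, and this
fails without lower semicontinuity. We also prove that strict convexity and the alternative
between foliations and maximal corners hold for elliptic $C^{1,1}$ integrands, and fail
for $C^{1,\alpha}$ ones.
\end{abstract}

\section{Introduction}

We consider interfacial energies
\[
\int_{\partial^*E}F(x,\nu^E)\,d\HH ,
\]
with $F$ periodic in $x$ and convex and one-homogeneous in $\nu$. Caffarelli and de la Llave
\cite{CDLL} constructed minimizers which stay close to any given hyperplane $p^\perp$. Their
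average energy defines a convex function $\p(p)$, the stable norm. For $F$ elliptic and of
class $C^{2,\alpha}$, Chambolle, Goldman and Novaga \cite{CGN} proved that $\p^2$ is strictly
convex and that the following alternative holds. If the minimizers with the strong Birkhoff
property fill the space, then $\partial\p(p)$ is a point. If they leave a gap, then its
dimension is the rank of $\Z^d\cap p^\perp$. That proof uses the regularity theory of minimizers
and Hopf's Lemma, which are not available in a rough medium. Our purpose is to remove these
hypotheses where possible, and to show that the remaining ones are needed. We obtain the
following results, for every $d\ge2$.
\begin{itemize}
\item Let $F$ be Borel, let $F(x,\cdot)$ be differentiable away from $0$ for a.e.~$x$, and let the
energy be lower semicontinuous. Then the affine hull of $\partial\p(p)$ is parallel to the space
spanned by the integer vectors which leave some gap invariant (Theorem~\ref{main}). No continuity
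in $x$, ellipticity or strict convexity is assumed.
\item For such $F$, the gradient $\nabla\p(p)$ exists at every totally irrational $p$. This holds
in a uniform way: for each $\eps>0$, the set $\partial\p(p)$ has diameter at most $\eps$ for all $p$
outside finitely many rational hyperplanes.
\item Lower semicontinuity cannot be dropped. For each totally irrational $p$ there is an
\emph{upper} semicontinuous $a$ such that, for $F=a(x)|\nu|$, the set $\partial\p(p)$ has
dimension $d-1$ (Proposition~\ref{usc}).
\item The whole theorem of \cite{CGN} holds for elliptic $C^{1,1}$ integrands, and a one-sided
bound on $\Delta_xF$ can replace the bound on the second derivatives in $x$ (Theorem~\ref{main2}).
Both strict convexity and the alternative fail for elliptic $C^{1,\alpha}$ integrands, $\alpha<1$, and for
analytic ones which are strictly convex but not elliptic (Section~\ref{laminar}).
\end{itemize}

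Like \cite{AuB,CGN}, we identify subgradients with means of calibrations, and we compare two
calibrations first at Lebesgue points on the minimizers and then in each gap. In our setting the
minimizers may touch, merge or cross, and their blow-ups need not be controlled by $F(x,\cdot)$. We
therefore describe the gaps through the lattice structure of calibrated sets, and we recover
$F$ from countably many dual fields. Corners are produced by lowering $F$ along a closed curve in a
gap, with no use of heteroclinic surfaces. This step is inspired by Massart's use of closed forms
supported outside the Aubry set \cite{Mas}. For Theorem~\ref{main2}, Hopf's Lemma is replaced by an
integral estimate which does not see singular points.

The subject goes back to Mather \cite{Mat} and Bangert \cite{Ban} for twist maps and geodesics, and
to Senn \cite{Senn} for non-parametric integrands. Smooth Riemannian metrics were treated by Auer
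and Bangert \cite{AuB} and by Junginger-Gestrich \cite{JG}. See \cite{FM} for the genericity of gaps
and \cite{MNS,Ng} for recent work on rigidity. Outside the smooth setting, the closest result we know
is due to Tran and Yu \cite{TY}. They proved differentiability in irrational directions for
$F=a(x)|\nu|$ with $a$ continuous and $d=2$, by means of planar topology. Chambolle and Kreutz \cite{CK}
proved the analogous statement for lattice systems. Jing, Tran and Yu \cite{JTY} showed that for $d=2$
every symmetric rational polygon occurs with $a\in C^{1,\alpha}$, so the failure of strict convexity in that
class is known. Tran and Yu also asked whether every symmetric convex body occurs when $a$ is just
bounded and measurable \cite[Section 1.4]{TY}. We show that this is not so (Proposition~\ref{para}).

Section~\ref{secnot} fixes the setting, and Section~\ref{secA} collects properties of minimizers.
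Section~\ref{seccal} deals with calibrations and gaps. The main theorems are stated and proved in
Section~\ref{secmain}. Section~\ref{secex} contains the counterexamples, and Section~\ref{secG} concerns
the norms generated by isotropic energies.

\section{Notation and main assumptions}\label{secnot}

\subsection{Basic notation}
Let $d\ge2$, $Q=[0,1)^d$ and $\T=\R^d/\Z^d$. For $p\ne0$ we set
\[
\Gamma(p):=\{q\in\Z^d: q\cdot p=0\},\qquad V^r(p):=\Span_\R\Gamma(p).
\]
The vector $p$ is totally irrational if $\Gamma(p)=\{0\}$, and rational if $p\in\R\cdot\Z^d$.
For $K\subset\R^d$ we write $\lin K:=\Span_\R(K-K)$. A slab is a set $\{|p\cdot x|\le C\}$.
A set is trivial if it or its complement is negligible. Convergence of sets is meant in $L^1_\loc$.
We follow \cite{AFP} for $BV$ functions, and $\nu^E$ is the inner normal, so that
$D\chi_E=\nu^E\HH\restr\partial^*E$.

\subsection{Anisotropies}
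For a vector measure $\mu$ let $F(x,\mu):=F(x,\frac{d\mu}{d|\mu|})|\mu|$, and let
$\E(E,A):=\int_AF(x,D\chi_E)$. Our standing assumptions are the following.
\begin{itemize}
\item[(A1)] $F:\T\times\R^d\to\R$ is Borel, each $F(x,\cdot)$ is convex and positively one-homogeneous,
and $c_0|\xi|\le F(x,\xi)\le c_0^{-1}|\xi|$ for some $c_0>0$.
\item[(A2)] For every open $A\subset\R^d$, the functional $u\mapsto\int_AF(x,Du)$ is lower semicontinuous
on $BV_\loc(\R^d)$ for the $L^1_\loc$ convergence.
\end{itemize}
By Reshetnyak's theorem \cite[Theorem 2.38]{AFP}, (A2) holds whenever $F$ is lower semicontinuous.
By the layer-cake formula and Fatou's Lemma, (A2) extends to $\int\psi F(x,Du)$ for continuous $\psi\ge0$,
and hence to integrals over $\T$. We do not assume that $F$ is even, so a volume term may be absorbed
in $F$ as in \cite[Section 2]{CGN}. The next conditions are used only where stated.
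\begin{itemize}
\item[(D)] For a.e.~$x$, the function $F(x,\cdot)$ is differentiable on $\R^d\setminus\{0\}$.
\item[(E)] For some $\delta>0$, the function $F(x,\xi)-\delta|\xi|$ is convex in $\xi$ for every $x$.
\item[(S)] $F$ is continuous and, for some $K$, $\Delta_xF(\cdot,\xi)\le K|\xi|$ in the sense of distributions.
\item[(L)] $\nabla_\xi F$ exists and is Lipschitz on $\T\times\mathbb S^{d-1}$.
\end{itemize}
Condition (E) is the ellipticity of \cite{CGN}. Conditions (D), (S) and (L) hold if $F$ is $C^{1,1}$ on
$\T\times\mathbb S^{d-1}$. Constant integrands show that (D) is needed for any differentiability result.

\subsection{Pairings between measures and bounded functions}
If $z$ and $\Div z$ are bounded and $u\in BV_\loc$, the formula
\[
\int\psi\,[z,Du]:=-\int u\,z\cdot\nabla\psi-\int u\,\psi\Div z,\qquad\psi\in C_c^\infty(\R^d),
\]
defines a measure with $|[z,Du]|\le\|z\|_\infty|Du|$, see \cite{Anz}. It equals $z\cdot Du$ if $z$ is
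continuous or $u$ is Lipschitz. We call $z$ \emph{admissible} if
\[
[z,Du]\le F(x,Du)\quad\text{as measures, for every }u\in BV_\loc(\R^d).
\]
Taking $u$ linear, we see that $z(x)\cdot\xi\le F(x,\xi)$ for a.e.~$x$ and all $\xi$. We denote by $X$ the set
of periodic admissible fields with $\Div z=0$. It is convex and weakly-$*$ compact in $L^\infty$.

\subsection{Plane-like minimizers and the stable norm}
We define the stable norm by the cell formula of Chambolle and Thouroude \cite{CT}:
\begin{equation}\label{cell}
\p(p):=\min\Big\{\int_\T F(x,p+Dv)\,:\,v\in BV(\T)\Big\}.
\end{equation}
The minimum exists by (A1) and (A2). If $v$ attains it, we call $u=p\cdot x+v$ a \emph{corrector} in the
direction $p$.

\begin{definition}
A set $E$ of locally finite perimeter is a Class A minimizer if $\E(E,B)\le\E(E',B)$ whenever $B$ is a ball and
$E\Delta E'\Subset B$. It has the strong Birkhoff property in the direction $p$ if $E+q\subset E$ for all $q\in\Z^d$
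with $p\cdot q\ge0$. We denote by $\CA(p)$ the family of nontrivial Class A minimizers with this property.
\end{definition}

\section{Properties of Class A minimizers}\label{secA}

By (A1), a Class A minimizer $E$ is a quasi-minimizer of the perimeter at all scales, so the classical density
estimates apply \cite{CDLL,DS}. The set of its points of density one is open, and we identify $E$ with it. Then
$\HH(\partial E\setminus\partial^*E)=0$, and there is $\gamma=\gamma(c_0,d)>0$ such that, for $x\in\partial E$ and $r>0$,
\begin{equation}\label{dens}
\begin{gathered}
|B_r(x)\cap E|\ge\gamma r^d,\qquad |B_r(x)\setminus E|\ge\gamma r^d,\\
\gamma r^{d-1}\le\HH(\partial E\cap B_r(x))\le\gamma^{-1}r^{d-1}.
\end{gathered}
\end{equation}
We shall use three consequences. Class A minimizers form a precompact family. If $E_n\to E$, all these sets
being minimizers, then $\partial E_n\to\partial E$ in the Kuratowski sense. Finally, neither a nontrivial minimizer
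nor its complement can lie in a slab. The next lemma comes from \cite{CDLL}, see also \cite[Section 4.1]{CGN}.

\begin{lemma}\label{plane}
There is $M=M(c_0,d)$ such that, for $E\in\CA(p)$ and $x_0\in\partial E$,
\[
\{(x-x_0)\cdot p>M|p|\}\subset E\subset\{(x-x_0)\cdot p>-M|p|\}.
\]
\end{lemma}
\begin{proof}
By \eqref{dens}, for $R\ge1$ at most $CR^{d-1}$ cubes $q+Q$ meet both $B_R(x_0)$ and $\partial E$, whereas
$|E\cap B_R(x_0)|\ge\gamma R^d$. Hence, for some $R=R(c_0,d)$, a cube meeting $B_R(x_0)$ is contained in $E$. Its
translates by the vectors $q$ with $p\cdot q\ge0$ lie in $E$ and cover a half-space. This gives the first inclusion.
The second follows in the same way from the complement.
\end{proof}

\section{Calibrations}\label{seccal}

For $z\in X$ and $u\in BV_\loc$ we consider the nonnegative measure
\[
\mu^z_u:=F(x,Du)-[z,Du],
\]
written $\mu^z_E$ when $u=\chi_E$. We say that $z$ \emph{calibrates} $u$ if $\mu_u^z=0$, and that $z$ is a
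\emph{calibration in the direction $p$} if $\int_\T z\cdot p=\p(p)$. Such fields are obtained from the Hahn--Banach
Theorem, as in \cite{AuB}. We need a penalized version. For $k\ge0$ let
\[
\p_k(e):=\inf_{v\in BV(\T)}\ \int_\T F(x,e+Dv)+k\int_\T|v|.
\]
This is a finite sublinear function of $e\in\R^d$, and $\p_0=\p$.

\begin{lemma}\label{HB}
If $\xi\cdot e\le\p_k(e)$ for all $e$, there is a periodic admissible field $z$ with $|\Div z|\le k$ and $\int_\T z=\xi$.
\end{lemma}
\begin{proof}
Consider pairs $(\mu,f)$, where $\mu$ is a finite $\R^d$-valued measure on $\T$ and $f\in L^1(\T)$. The functional
$N(\mu,f):=\int F(x,\mu)+k\int|f|$ is sublinear. It dominates the linear form $L(e\,dx+Dv,v):=\xi\cdot e$, defined for
$e\in\R^d$ and $v\in BV(\T)$. Extend $L$ to all pairs with $L\le N$. For absolutely continuous $\mu$ we have
$L(\mu,f)=\int z\cdot\mu+\int gf$, with $z$ bounded and $|g|\le k$. The choice $v=0$ gives $\int z=\xi$. The choice $e=0$,
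with $v$ smooth, gives $g=\Div z$. Now let $u\in BV_\loc$, and let $\psi\ge0$ be smooth with support of diameter less than $1$,
so that $\psi u$ defines an element of $BV(\T)$. Then
\[
0=L(D(\psi u),\psi u)=L(\psi Du,0)-\int\psi\,[z,Du].
\]
Since $L(\psi Du,0)\le\int\psi F(x,Du)$, the field $z$ is admissible.
\end{proof}

For $z\in X$ and $u=p\cdot x+v$ with $v\in BV(\T)$, we have $\int_\T[z,Du]=\int_\T z\cdot p$. Together with the case $k=0$
of the lemma, this shows that
\begin{equation}\label{subdiff}
\partial\p(p)=\Big\{\int_\T z\,:\,z\text{ is a calibration in the direction }p\Big\},
\end{equation}
and that every such calibration calibrates every corrector in the direction $p$. Large values of $k$ give the following
substitute for the continuity of $F$.

\begin{corollary}\label{sigma}
There are countably many admissible fields $\sigma_j$ such that $F(x,e)=\sup_j\sigma_j(x)\cdot e$ for a.e.~$x$ and all $e$.
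\end{corollary}
\begin{proof}
For $e\in\mathbb Q^d$ and $k\in\mathbb N$, the lemma gives a periodic admissible $\sigma_{k,e}$ with
$\int_\T\sigma_{k,e}\cdot e=\p_k(e)$. As $k\to\infty$, almost minimizers for $\p_k(e)$ tend to $0$ in $L^1$, so
$\p_k(e)\to\int_\T F(x,e)$ by (A2). The nonnegative functions $F(x,e)-\sigma_{k,e}\cdot e$ thus tend to $0$ in $L^1(\T)$.
This proves the formula for rational $e$, and both sides are Lipschitz in $e$.
\end{proof}

We now list the basic properties of the measures $\mu_u^z$.
\begin{itemize}
\item[(i)] $\mu^z_u=\int_\R\mu^z_{\{u>s\}}\,ds$, by the coarea and layer-cake formulas.
\item[(ii)] $\mu^z_{u+u'}\le\mu^z_u+\mu^z_{u'}$, by convexity. With (i), this gives
$\mu^z_{E\cup E'}+\mu^z_{E\cap E'}\le\mu^z_E+\mu^z_{E'}$.
\item[(iii)] If $u_n\to u$ in $L^1_\loc$, $u\in BV_\loc$ and $z_n\stackrel{*}{\rightharpoonup}z$, then
$\mu^z_u(A)\le\liminf\mu^{z_n}_{u_n}(A)$ for open $A$. Indeed (A2) holds and the pairings converge as distributions.
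\item[(iv)] If $E\Delta E'\Subset B$, then $\E(E',B)-\E(E,B)=\mu^z_{E'}(B)-\mu^z_E(B)$, since $\Div z=0$.
\end{itemize}
Hence the sets calibrated by $z$ are Class A minimizers, and they are stable under integer translations, finite unions,
finite intersections and limits. If $z$ calibrates $u$, it calibrates almost every set $\{u>s\}$, and then all of them by
passing to the limit. In particular, the level sets of a corrector in the direction $p$ belong to $\CA(p)$.

\begin{proposition}\label{leb}
Assume (D) and let $z,z'\in X$. Then $z=z'$ at almost every point which lies on the boundary of a set calibrated by both fields.
\end{proposition}
\begin{proof}
Let $\bar x$ be a Lebesgue point of $z$, $z'$ and all the $\sigma_j$, at which (D) and Corollary~\ref{sigma} hold and
$z(\bar x)\cdot\xi,\ z'(\bar x)\cdot\xi\le F(\bar x,\xi)$ for all $\xi$. Almost every point has these properties. Suppose that
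$\bar x\in\partial E$, with $E$ calibrated by $z$ and $z'$. By \eqref{dens}, along a sequence $r\to0$ the sets $E_r:=(E-\bar x)/r$
converge to a nontrivial set $\bar E$ of locally finite perimeter. We have $[z-\sigma_j,D\chi_E]\ge0$. Testing with
$\psi((x-\bar x)/r)$, where $\psi\ge0$, we get
\[
-\int_{E_r}(z-\sigma_j)(\bar x+ry)\cdot\nabla\psi(y)\,dy+r\int_{E_r}\psi(y)\,(\Div\sigma_j)(\bar x+ry)\,dy\ge0 .
\]
In the limit, $(z(\bar x)-\sigma_j(\bar x))\cdot D\chi_{\bar E}\ge0$ for all $j$, and the same holds for $z'$. So there is a unit
vector $\nu$, namely $\nu^{\bar E}(y)$ for a typical $y\in\partial^*\bar E$, such that
\[
\min\{z(\bar x)\cdot\nu,\ z'(\bar x)\cdot\nu\}\ge\sup_j\sigma_j(\bar x)\cdot\nu=F(\bar x,\nu).
\]
Both $z(\bar x)$ and $z'(\bar x)$ are then subgradients of $F(\bar x,\cdot)$ at $\nu$, and they coincide by (D).
\end{proof}

\subsection{Calibrations and the Birkhoff property}
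For smooth elliptic $F$ the next statement is proved in \cite[Section 4.1]{CGN}. We shorten that argument, so that it only
uses (A1) and (A2).

\begin{proposition}\label{all}
A calibration $z$ in the direction $p$ calibrates every $E\in\CA(p)$.
\end{proposition}
\begin{proof}
Let $E'$ be any set calibrated by $z$. By (iv), the comparison of $E$ with $(E'\cap B_r)\cup(E\setminus B_r)$ gives
$\mu^z_E(B_r)\le C\,\HH((E\Delta E')\cap\partial B_r)$ for a.e.~$r$. Integrating over $r\in(R,2R)$, we find for balls with any center
\begin{equation}\label{compar}
\mu_E^z(B_R)\le\frac CR\,|(E\Delta E')\cap B_{2R}|.
\end{equation}

First let $E'$ be a level set of a corrector. By Lemma~\ref{plane}, $E\Delta E'$ lies in a slab. Hence $\mu^z_{E+q}(B_R)\le CR^{d-2}$,
uniformly in $q\in\Z^d$. Let
\begin{equation}\label{tildeu}
\tilde u(x):=\sup\{p\cdot q\,:\,q\in\Z^d,\ x\in E+q\}.
\end{equation}
The function $\tilde u-p\cdot x$ is bounded and periodic. Each set $\{\tilde u>s\}=\bigcup_{p\cdot q>s}(E+q)$ is an increasing limit of
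translates of $E$. It therefore has perimeter at most $CR^{d-1}$ in $B_R$, and $\mu^z_{\{\tilde u>s\}}(B_R)\le CR^{d-2}$ by (iii). For $R\ge1$,
only levels in an interval of length $CR$ contribute in $B_R$. So $\tilde u\in BV_\loc$ and $\mu^z_{\tilde u}(B_R)\le CR^{d-1}$. Being periodic,
$\mu^z_{\tilde u}$ vanishes. Thus $z$ calibrates $\widetilde E:=\{\tilde u>0\}\subset E$.

Let $D:=E\setminus\widetilde E$, and let $k$ be the rank of $\Gamma(p)$. If $p\cdot q>0$, then $D+q\subset\widetilde E$ is disjoint from $D$.
Hence, for each $x$, the set $\{q\in\Z^d:x+q\in D\}$ lies in one coset of $\Gamma(p)$. Integrating over $x\in Q$ gives $|D\cap B_{2R}|\le CR^k$
for $R\ge1$. By \eqref{compar} with $E'=\widetilde E$, we obtain $\mu^z_E(B_R)\le CR^{k-1}$. On the other hand, $\mu^z_E$ is invariant under
$\Gamma(p)$. If it were not zero, we would have $\mu_E^z(B_R)\ge cR^k$ for large $R$.
\end{proof}

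\subsection{Gaps}
\begin{definition}
A family $\F$ of Class A minimizers is a closed lattice if it contains $\emptyset$ and $\R^d$ and is stable under integer translations,
finite unions, finite intersections and limits. We then set $\Lambda(\F):=\bigcup_{E\in\F}\partial E$. A gap is a connected component $G$
of $\R^d\setminus\Lambda(\F)$, and its group of periods is $\Gamma_G:=\{q\in\Z^d:G+q=G\}$. We denote by $H(\F)$ the real vector space spanned
by the periods of all the gaps, with $H(\F)=\{0\}$ if there is no gap.
\end{definition}

The set $\Lambda(\F)$ is periodic, and it is closed by Section~\ref{secA}. By Proposition~\ref{all}, $\CA(p)\cup\{\emptyset,\R^d\}$ is a closed
lattice. In this case we write $\Lambda(p)$ and $H(p)$. In other words, $H(p)$ is spanned by the homology classes of the closed curves in $\T$
which avoid all minimizers of $\CA(p)$. A gap of $\Lambda(p)$ lies between two translates of any such minimizer, hence in a slab. Therefore
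\begin{equation}\label{incl}
\Gamma_G\subset\Gamma(p)\qquad\text{and}\qquad H(p)\subset V^r(p).
\end{equation}

\begin{lemma}\label{gap}
For every gap $G$ of a closed lattice $\F$ there are $E^\pm\in\F$ such that $G\subset E^+\setminus\overline{E^-}$ and
$\partial G\subset\partial E^+\cup\partial E^-$.
\end{lemma}
\begin{proof}
Every $E\in\F$ either contains $G$ or is disjoint from it. Each of these two subfamilies is nonempty, compact and stable under unions and
intersections. By minimizing, respectively maximizing, $\int_Ee^{-|x|^2}$, we find a smallest element $E^+$ of the first and a largest element
$E^-$ of the second. A point $y\in\partial G$ lies on $\partial E$ for some $E\in\F$. If $G\subset E$, then $G\subset E^+\subset E$, so
$y\in\partial E^+$. Otherwise $E\subset E^-\subset\R^d\setminus G$, so $y\in\partial E^-$.
\end{proof}

\begin{proposition}\label{mean}
Assume (D). If $z,z'\in X$ calibrate all the sets of a closed lattice $\F$, then $\int_\T(z-z')\in H(\F)$.
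\end{proposition}
\begin{proof}
Let $w:=z-z'$, and let $G$ be a gap. We claim that $\Div(\chi_Gw)=[w,D\chi_G]$ vanishes. By Lemma~\ref{gap} and \eqref{dens}, $G$ has locally
finite perimeter, so $[w,D\chi_G]=\theta\,\HH\restr\partial^*G$ with $\theta$ bounded. Moreover, $\HH$-a.e.~$x\in\partial^*G$ is a Lebesgue point of
$\theta$ and belongs to $\partial^*E^+$ or to $\partial^*E^-$. Let $A=E^+$ in the first case and $A=\R^d\setminus E^-$ in the second. Then
$\Div(\chi_Aw)=0$. Since $G\subset A$, the blow-ups $G_r$ and $A_r$ at $x$ converge to the same half-space $\Pi$. For $\psi\in C_c^\infty$ we get
\[
\theta(x)\int_{\partial\Pi}\psi\,d\HH=-\lim_{r\to0}\int_{G_r}w(x+ry)\cdot\nabla\psi\,dy=-\lim_{r\to0}\int_{A_r}w(x+ry)\cdot\nabla\psi\,dy=0,
\]
which proves the claim.

By Proposition~\ref{leb}, $w=0$ a.e.~on $\Lambda(\F)$. Choose one gap in each of the countably many orbits of $\Z^d$. The quotients $G/\Gamma_G$
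inject into $\T$, and their images partition the complement of $\Lambda(\F)$. Hence
\[
\int_\T w=\sum_G\int_{G/\Gamma_G}w .
\]
Let $e\perp H(\F)$. On the cylinder $\R^d/\Gamma_G$, the function $f(x)=e\cdot x$ is well defined, and $\chi_Gw$ is integrable and divergence free.
Test it with $\eta_R\max\{-n,\min\{f,n\}\}$, where $\eta_R$ is a cutoff equal to $1$ on a ball of radius $R$, with $|\nabla\eta_R|\le1/R$. Letting
first $R\to\infty$ and then $n\to\infty$ gives $\int_{G/\Gamma_G}w\cdot e=0$. Thus $\int_\T w\cdot e=0$.
\end{proof}

\section{Differentiability and strict convexity of $\p$}\label{secmain}

We can now state the two main results.

\begin{theorem}\label{main}
Let $F$ satisfy (A1), (A2) and (D). Then, for every $p\ne0$,
\begin{equation}\label{formula}
\lin\partial\p(p)=H(p)\subset V^r(p).
\end{equation}
In particular:
\begin{itemize}
\item $\p$ is differentiable at $p$ in the direction $e$ if and only if $e\perp H(p)$, and this is always the case for $e\perp V^r(p)$;
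\item $\nabla\p(p)$ exists if and only if no gap has a nonzero period, and this is always the case if $p$ is totally irrational or $\Lambda(p)=\R^d$.
\end{itemize}
Moreover, for every $\eps>0$ there is $R$ such that, for all $p\ne0$ and $\xi,\xi'\in\partial\p(p)$,
\begin{equation}\label{unif}
\dist\big(\xi-\xi',\ \Span_\R(\Gamma(p)\cap B_R)\big)\le\eps .
\end{equation}
\end{theorem}

\begin{theorem}\label{main2}
Let $F$ satisfy (A1), (E) and (S). Then $\p^2$ is strictly convex. If (L) holds as well, then $\Gamma_G=\Gamma(p)$ for every $p\neq0$ and every gap $G$
of $\Lambda(p)$. Consequently $\lin\partial\p(p)=\{0\}$ if $\Lambda(p)=\R^d$, and $\lin\partial\p(p)=V^r(p)$ otherwise.
\end{theorem}

The integrands of \cite{CGN} satisfy all these hypotheses, so the two statements contain the main theorem of that paper.

\subsection{Differentiability of $\p$}
The inclusion $\lin\partial\p(p)\subset H(p)$ follows from \eqref{subdiff} and Propositions~\ref{all} and~\ref{mean}. The opposite one does not need (D).

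\begin{proposition}
If $q$ is a period of a gap of $\Lambda(p)$, then $\partial\p(p)$ contains a segment parallel to $q$.
\end{proposition}
\begin{proof}
Join a point $x$ of the gap to $x+q$ by a polygonal path inside the gap. Its projection is a closed curve in $\T\setminus\Lambda(p)$. Mollifying the tangent
measure of this curve, we obtain a smooth divergence-free field $w$ with $\int_\T w=q$ and $\spt w\cap\Lambda(p)=\emptyset$. Take $\zeta\in C^\infty(\T;[0,1])$ with
$\zeta=1$ on $\spt w$ and $\spt\zeta\cap\Lambda(p)=\emptyset$. For $0<\eps\le1/2$, the integrand $F_\eps:=(1-\eps\zeta)F$ satisfies (A2), and (A1) with $c_0/2$. Let
$u_\eps$ be a corrector and $z_\eps$ a calibration for $F_\eps$ in the direction $p$. Since $F_\eps\le F$, we have $z_\eps\in X$.

We claim that $|Du_\eps|(\spt\zeta)=0$ for small $\eps$. Otherwise, for a sequence $\eps\to0$, some level set $E_\eps$ of $u_\eps$ has a boundary point
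$x_\eps\in\spt\zeta$, and we may assume that $x_\eps\in Q$. These sets satisfy \eqref{dens} uniformly, and $\mu^{z_\eps}_{E_\eps}=\eps\zeta F(x,D\chi_{E_\eps})$ tends to zero
locally. Along a subsequence, $x_\eps\to x_0$, $E_\eps\to E$ and $z_\eps\stackrel*\rightharpoonup z\in X$. By (iii), $z$ calibrates $E$, and by \eqref{dens}, $x_0\in\partial E$.
The strong Birkhoff property passes to the limit, so $E\in\CA(p)$. Hence $x_0\in\Lambda(p)\cap\spt\zeta$, which is impossible.

For small $\eps$ we thus have
\[
\int_\T z_\eps\cdot p=\int_\T F_\eps(x,Du_\eps)=\int_\T F(x,Du_\eps)\ge\p(p).
\]
If $|t|\,\|w\|_\infty\le\eps c_0$, then for every $u\in BV_\loc$
\[
[z_\eps+tw,Du]\le F_\eps(x,Du)+\eps c_0\zeta|Du|\le F(x,Du),
\]
so $z_\eps+tw\in X$. Since $q\cdot p=0$ by \eqref{incl}, all these fields are calibrations in the direction $p$. Their means form the required segment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
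We have proved \eqref{formula}, and the two items are restatements of it. Suppose that \eqref{unif} fails for some $\eps$. Then there are directions $p_n$, with
calibrations $z_n,z_n'$, such that $\int_\T(z_n-z_n')$ is at distance more than $\eps$ from $\Span_\R(\Gamma(p_n)\cap B_n)$. Along a subsequence,
$z_n\stackrel*\rightharpoonup z$ and $z_n'\stackrel*\rightharpoonup z'$. The families $\CA(p_n)\cup\{\emptyset,\R^d\}$ are compact subsets of a fixed compact subset of $L^1_\loc$.
We may therefore also assume that they converge in the Hausdorff distance to a family $\F$. By (iii), $z$ and $z'$ calibrate all the sets of $\F$. Each of these sets
is the limit of a full sequence, so $\F$ is a closed lattice. Proposition~\ref{mean} shows that $\int_\T(z-z')$ is a linear combination of periods $q_1,\dots,q_l$ of gaps of $\F$.

Each $q_i$ is the displacement of a compact path disjoint from $\Lambda(\F)$. By compactness and the convergence of boundaries, this path is disjoint from $\Lambda(p_n)$ for
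large $n$. Then $q_i$ is a period of a gap of $\Lambda(p_n)$, and $q_i\in\Gamma(p_n)\cap B_n$ for large $n$ by \eqref{incl}. Since $\int_\T(z_n-z_n')\to\int_\T(z-z')$, we reach a contradiction.
\end{proof}

\subsection{A substitute for the maximum principle}
A vector measure on $\R^d$ is called \emph{closed} if its distributional curl vanishes, that is, if it is the derivative of a function in $BV_\loc$. Our first lemma is a
connectedness property, and it only uses (A1) and (A2).

\begin{lemma}\label{connected}
Let $E\in\CA(p)$, and let $S$ be a Borel set such that $D\chi_E\restr S$ is closed. Then $\HH(\partial E\cap S)=0$ or $\HH(\partial E\setminus S)=0$.
\end{lemma}
\begin{proof}
Write $D\chi_E\restr S=Dh$ and $h':=\chi_E-h$, and let $z$ be a calibration in the direction $p$. Since $Dh$ and $Dh'$ are mutually singular, $\mu^z_h+\mu^z_{h'}=\mu^z_E=0$. So $z$
calibrates $h$ and $h'$. For large $C$, the function $h$ equals a constant $h_\pm$ on the half-space $\Pi^\pm:=\{\pm p\cdot x>C\}$, and the same holds for $h'$.

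Let $A=\{h>t\}$ be nontrivial. It is calibrated by $z$, and $\partial A\subset\partial E$. If $A$ were disjoint from $\Pi^+$, then for a suitable $q$ the set $A\cap(E+q)$ would be a nontrivial
minimizer contained in a slab. If $A$ contained $\Pi^-$, then for a suitable $q$ the set $A\cup(E+q)$ would be a nontrivial minimizer with complement in a slab. Both are impossible, so
$h_-\le t<h_+$. The coarea formula now gives
\[
\HH\restr(\partial E\cap S)=|Dh|\le\max\{h_+-h_-,0\}\ \HH\restr\partial E .
\]
Hence $h_+-h_-\ge1$ if $\HH(\partial E\cap S)>0$. In the same way, $h'_+-h'_-\ge1$ if $\HH(\partial E\setminus S)>0$. The two differences add up to $1$, so these cases cannot both occur.
\end{proof}

In the rest of this section we assume (E) and (S), and we fix $z\in X$. By (E), the set $W(x):=\{y:y\cdot\xi\le F(x,\xi)\ \forall\xi\}$ is the sum of $\overline B_\delta$ and the
corresponding set $W'(x)$ for $F-\delta|\xi|$. Projecting $z(x)$ onto $W'(x)$, we write $z=z_0+\delta m$, with $z_0(x)\in W'(x)$ and $m$ periodic and measurable, $|m|\le1$. For a.e.~$x$ and all unit vectors $\nu$,
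\begin{equation}\label{ell}
F(x,\nu)-z(x)\cdot\nu\ge\delta(1-m(x)\cdot\nu)\ge\tfrac\delta2|\nu-m(x)|^2 .
\end{equation}
We denote by $\langle\,\cdot\,\rangle_\tau$ the mean over $y\in B_{2\tau}$. By (S) and the mean value inequality,
\begin{equation}\label{mv}
\langle F(x+y,\nu)\rangle_\tau\le F(x,\nu)+C\tau^2 .
\end{equation}
The field $z_\tau(x):=\langle z(x+y)\rangle_\tau$ is continuous and divergence free, and has the same mean as $z$. For a set $E$ calibrated by $z$ we define
\[
\omega^E_\tau(x):=\big\langle|\nu^E(x)-m(x+y)|^2\big\rangle_\tau,\qquad\Exc_\tau(E,R):=\int_{\partial^*E\cap B_R}\omega_\tau^E\,d\HH .
\]

\begin{lemma}\label{excess}
Let $R>0$, and let $\tau$ be small. The following bounds hold with $C$ independent of $\tau$.
\begin{itemize}
\item[(a)] If $z$ calibrates a corrector $u$, then $\int_\R\Exc_\tau(\{u>s\},R)\,ds\le C\tau^2$.
\item[(b)] If (L) holds and $z$ calibrates $E$, then $\Exc_\tau(E,R)\le C\tau^2$.
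\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\nu:=Du/|Du|$. We have $\int_\T z_\tau\cdot Du=\int_\T[z,Du]=\int_\T F(x,Du)$. By \eqref{ell} and \eqref{mv},
\[
\frac\delta2\int_\T\big\langle|\nu(x)-m(x+y)|^2\big\rangle_\tau|Du|\le\int_\T\langle F(x+y,\nu(x))\rangle_\tau|Du|-\int_\T z_\tau\cdot Du\le C\tau^2 .
\]
The claim follows from periodicity and the coarea formula.

(b) Let $B:=B_{R+2}$, and take $\psi\in C_c^\infty(B;[0,1])$ with $\psi=1$ on $B_{R+1}$. For small $y$, the map $\Phi_y(x):=x+\psi(x)y$ is a diffeomorphism. With $\nu=\nu^E$, its cofactor matrix sends
$\nu$ to $\nu+L_xy$, where $L_xy:=(y\cdot\nabla\psi)\nu-(y\cdot\nu)\nabla\psi$. By the area formula and (L),
\begin{align*}
\E(\Phi_y(E),B)&=\int_{\partial^*E\cap B}F(x+\psi y,\nu+L_xy)\,d\HH\\
&\le\int_{\partial^*E\cap B}\big(F(x+\psi y,\nu)+\nabla_\xi F(x,\nu)\cdot L_xy+C|y|^2\big)\,d\HH .
\end{align*}
The middle term is odd in $y$. Hence \eqref{mv} and (iv) give $\langle\mu^z_{\Phi_y(E)}(B)\rangle_\tau\le C\tau^2$. In $B_R+y$, the set $\Phi_y(E)$ coincides with $E+y$. So, for $\eta\in C_c^\infty(B_R;[0,1])$,
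\[
C\tau^2\ge\Big\langle\int\eta(\cdot-y)\,d\mu^z_{E+y}\Big\rangle_\tau=\int_{\partial^*E}\eta\,\big(\langle F(x+y,\nu)\rangle_\tau-z_\tau\cdot\nu\big)\,d\HH ,
\]
where we have used the definition of the pairing. We conclude by \eqref{ell}, letting $\eta\uparrow\chi_{B_R}$.
\end{proof}

\begin{lemma}\label{closed}
Let $z$ calibrate $E$ and $E'$, and assume that for every $R\in\mathbb N$
\begin{equation}\label{hyp}
\liminf_{\tau\to0}\tau^{-2}\big(\Exc_\tau(E,R)+\Exc_\tau(E',R)\big)<\infty .
\end{equation}
Let $U=E'$ or $U=\R^d\setminus\overline{E'}$. If $A$ has locally finite perimeter and $D\chi_A\restr U=D\chi_E\restr S$ for a Borel set $S\subset U$, then $D\chi_E\restr S$ is closed.
\end{lemma}
\begin{proof}
Let $\rho_\tau$ be a standard mollifier, positive exactly on $B_\tau$. Set $f_\tau:=\chi_U*\rho_\tau$ and $d_U:=\dist(\cdot,\R^d\setminus U)$. By \eqref{dens}, there is $\kappa>0$ independent of $\tau$ such that
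$f_\tau\le1-\kappa$ on $\{d_U\le\tau/4\}$. Choose $g\in C^\infty(\R;[0,1])$ with $g=0$ on $[0,1-\kappa]$ and $g(1)=1$, and let $g_\tau:=g(f_\tau)$. Then $g_\tau$ vanishes outside $U$ and $g_\tau\to\chi_U$ everywhere.
Moreover, $\nabla g_\tau$ is supported in $Z_\tau:=\{\tau/4\le d_U\le\tau\}$.

For $x\in\partial^*E$ and $x'\in\partial^*E'$ with $|x-x'|<\tau$, we have $B_\tau(x)\subset B_{2\tau}(x)\cap B_{2\tau}(x')$. Comparing both normals with $m$ on this ball, we find
\[
|\nu^E(x)\wedge\nu^{E'}(x')|^2\le|\nu^E(x)-\nu^{E'}(x')|^2\le C\big(\omega^E_\tau(x)+\omega^{E'}_\tau(x')\big).
\]
Now $\nabla f_\tau=\pm\rho_\tau*D\chi_{E'}$. By \eqref{dens}, any translate of $\rho_\tau$ has integral at most $C/\tau$ on $\partial E$ and on $\partial E'$. The Cauchy--Schwarz inequality gives
\[
|\nu^E\wedge\nabla f_\tau|^2(x)\le\frac C\tau\int_{\partial^*E'}\rho_\tau(x-x')\big(\omega^E_\tau(x)+\omega_\tau^{E'}(x')\big)\,d\HH(x').
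\]
Integrating in $x$, we obtain
\[
\int_{\partial^*E\cap B_R}|\nu^E\wedge\nabla f_\tau|^2\,d\HH\le\frac C{\tau^2}\big(\Exc_\tau(E,R)+\Exc_\tau(E',R+1)\big).
\]
By \eqref{hyp}, the right-hand side is bounded along a sequence $\tau\to0$. Along this sequence,
\[
\int_{B_R}|\nabla g_\tau\wedge D\chi_A|\le\int_{B_R}|\nabla g_\tau\wedge D\chi_E|\le C\,\HH(\partial E\cap B_R\cap Z_\tau)^{1/2}\longrightarrow0,
\]
because $\chi_{Z_\tau}\to0$ everywhere. The measures $g_\tau D\chi_A$ converge to $D\chi_E\restr S$, and their curls are $\nabla g_\tau\wedge D\chi_A$. The limit is therefore closed.
\end{proof}

\subsection{Strict convexity and periods of the gaps}
\begin{proof}[Proof of Theorem~\ref{main2}]
For strict convexity it is enough to show that $\p(p+p')<\p(p)+\p(p')$ when $p$ and $p'$ are linearly independent. If equality held, a calibration $z$ in the direction $p+p'$ would be a calibration in both
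directions $p$ and $p'$. Let $u,u'$ be corresponding correctors. By Lemma~\ref{excess}(a) and Fatou's Lemma, for a.e.~$(s,s')\in(0,1)^2$ the sets $E=\{u>s\}$ and $E'=\{u'>s'\}$ satisfy \eqref{hyp}. Lemma~\ref{closed},
with $A=E$ and $S=U=E'$, shows that $D\chi_E\restr E'$ is closed. By Lemma~\ref{connected}, one of the sets $\partial E\cap E'$ and $\partial E\setminus E'$ is $\HH$-negligible. However, by Lemma~\ref{plane}, $p'\cdot x$ is unbounded
above and below on $\partial E$. So both sets have positive measure, by the same lemma and \eqref{dens}. This is a contradiction.

Assume now (L). Let $G$ be a gap of $\Lambda(p)$, and let $E^\pm$ be the sets constructed in Lemma~\ref{gap}. They are nontrivial, since $G$ lies between two sets of $\CA(p)$. By Proposition~\ref{all} they have a common
calibration, and by Lemma~\ref{excess}(b) they satisfy \eqref{hyp}. Let $U:=\R^d\setminus\overline{E^-}$ and $S:=\partial^*G\cap U$. Since $G\subset E^+$ and $\partial G\cap U\subset\partial E^+$, we have $D\chi_G\restr U=D\chi_{E^+}\restr S$.
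By Lemmas~\ref{closed} and~\ref{connected}, $S$ is either negligible or of full measure in $\partial E^+$.

If $S$ were negligible, we would have $D\chi_G=-D\chi_{E^-}\restr\partial^*G$. This measure is closed and nonzero, so Lemma~\ref{connected} would give $D\chi_G=-D\chi_{E^-}$. Then $\chi_G+\chi_{E^-}=1$ a.e., which is impossible because $G$
lies in a slab.

Hence $S$ has full measure in $\partial E^+$. For $q\in\Gamma(p)$ we have $E^++q=E^+$, so there is a point in $S\cap(S+q)\cap\partial^*E^+$. At this point $E^+$ and its two subsets $G$ and $G+q$ all have density $1/2$. Therefore $G$ and $G+q$
intersect, and being gaps they coincide. Thus $\Gamma_G=\Gamma(p)$, and the last assertion follows from Theorem~\ref{main}.
\end{proof}

\section{Some examples}\label{secex}

\subsection{The hypotheses of Theorem~\ref{main2}}\label{laminar}
Let $1<\ell<\infty$, $\ell':=\ell/(\ell-1)$ and $0<\beta<\ell$. We consider
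\[
F(x,\xi):=a(x_d)\|\xi\|_\ell,\qquad a(t):=1+|\sin\pi t|^\beta .
\]
For $(\ell,\beta)=(2,1+\alpha)$ with $0<\alpha<1$, this integrand is $C^{1,\alpha}$ and satisfies (E) and (L). For $(\ell,\beta)=(4,2)$, it is analytic away from $\xi=0$, has strictly convex unit balls, and satisfies (S) and (L).

Let $b:=(a^{\ell'}-1)^{1/\ell'}$ and $z:=b(x_d)e_1+e_d$. This field is continuous and divergence free, with $\|z\|_{\ell'}=a$, so $z\in X$. Near $0$ the function $b^{1-\ell'}$ is comparable to $|t|^{-\beta/\ell}$. Hence
$I:=\int_0^1b^{1-\ell'}$ is finite. For $t\ge I$, let $u_t(x):=x_1+U_t(x_d)$, where
\[
U_t'=b^{1-\ell'}+(t-I)\sum_{n\in\Z}\delta_n .
\]
The field $z$ calibrates $u_t$. For the absolutely continuous part this is the equality case of H\"older's inequality, and on the jump set we have $z=e_d$ and $a=1$. Thus $z$ is a calibration in all the directions $p_t:=e_1+te_d$
with $t\ge I$. So $\p$ is affine on this half-line, and $\p^2$ is not strictly convex.

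Now fix rational numbers $I<t_1<t<t_2$, and let $E_i:=\{u_{t_i}>0\}$. The sets $\partial E_i+\Z^d$ are closed, negligible and invariant in the variables $x_2,\dots,x_{d-1}$. Take a smooth periodic $\zeta(x_1,x_d)\ge0$, $\zeta\not\equiv0$,
vanishing on both of them, and replace $F$ by $(1+\zeta)F$. The field $z$ is still admissible and still calibrates $E_i$. It therefore calibrates the function \eqref{tildeu} built from $E_i$. So $z$ is a calibration in the directions
$p_{t_1}$ and $p_{t_2}$, and by convexity in all intermediate ones.

By Proposition~\ref{all}, $\Lambda(p_t)$ does not meet $\{\zeta>0\}$. There is thus a gap, with periods $e_2,\dots,e_{d-1}$. On the other hand, the restriction of $\p$ to $\Span(e_1,e_d)$ is linear near $p_t$. By Theorem~\ref{main},
\[
\dim\partial\p(p_t)=d-2<d-1=\dim V^r(p_t).
\]
The new integrand is $C^{1,\alpha}$ and elliptic in the first case, and smooth in the second. It can be made analytic in the second case too, by taking for $\zeta$ a nonnegative trigonometric polynomial and working with the original
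$F$ only when strict convexity is concerned; we do not need this. So neither (E) nor (S) can be removed from Theorem~\ref{main2}, and $H(p)$ cannot be replaced by $V^r(p)$ in Theorem~\ref{main} even when there are gaps.

\subsection{The lower semicontinuity in Theorem~\ref{main}}
For a measurable periodic $a$ with $c_0\le a\le c_0^{-1}$, the homogenized surface tension is
\[
\p_a(p):=\inf_{v\in C^\infty(\T)}\int_\T a\,|p+\nabla v| .
\]
The proof of Lemma~\ref{HB}, with $k=0$ and $L^1$ fields in place of measures, shows that $\p_a$ is the support function of
\begin{equation}\label{Ca}
C_a:=\Big\{\int_\T z\,:\,\Div z=0,\ |z|\le a\text{ a.e.}\Big\}.
\end{equation}
If $a$ is upper semicontinuous, mollification shows that $\p_a$ is also the infimum in \eqref{cell} for $F=a(x)|\xi|$. Theorem~\ref{main} applies to this integrand when $a$ is lower semicontinuous. The following example, modelled on
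Denjoy's construction, shows that it fails in the opposite case.

\begin{proposition}\label{usc}
For every totally irrational $p$ there is an upper semicontinuous $a$, bounded above and away from zero, such that $\dim\partial\p_a(p)=d-1$.
\end{proposition}
\begin{proof}
Write $x=(x',x_d)$ and normalize $p=(p',1)$. Let $b(x'):=c\,e^{-|x'|^2}$, with $c>0$ so small that $\sum_{k\in\Z^{d-1}}b(x'-k)\le1/2$. Define
\[
h(x',\theta):=\theta-p'\cdot x'+\sum_{k\in\Z^{d-1}}b(x'-k)\big(\lceil\theta-p'\cdot k\rceil-(\theta-p'\cdot k)\big).
\]
The first and second derivatives of $h$ in $x'$ are bounded, and $h-\theta/2$ is nondecreasing in $\theta$. For $q\in\Z^d$ we have $h(x'+q',\theta+p\cdot q)=h(x',\theta)+q_d$. Hence $u(x):=\sup\{\theta:h(x',\theta)\le x_d\}$ is Lipschitz,
and $u-p\cdot x$ is periodic. At $\theta=0$, the function $h(x',\cdot)$ jumps from $h_0(x'):=h(x',0)$ to $h_0(x')+b(x')$. Let
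\[
t(x):=\frac{x_d-h_0(x')}{b(x')},\qquad G:=\{0<t<1\},\qquad G':=\{1/3<t<2/3\}.
\]
Then $u=p\cdot q$ on $G+q$, so these sets are pairwise disjoint. The fields $w_i:=\partial_du\,e_i-\partial_iu\,e_d$, for $i<d$, are bounded, periodic and divergence free, and they vanish on $G+\Z^d$. Their means $e_i-p_ie_d$ span $p^\perp$.

Take $\psi\in C_c^\infty(0,1)$ with $\psi'=1$ on $[1/3,2/3]$, and let $V:=-\nabla h_0/(1+|\nabla h_0|^2)$. Define $\Psi:=\psi(t)\,b\,V\in\R^{d-1}$ on $G$. Extend it periodically to $G+\Z^d$, and by zero elsewhere. Since
$b\nabla t=(-\nabla h_0-t\nabla b,1)$ is bounded on $G$, the map $\Psi$ is Lipschitz. So $z:=e_d+(\partial_d\Psi,-\Div_{x'}\Psi)$ is bounded and divergence free, with mean $e_d$. On $G'$,
\[
z=\big(V,\ 1+(\nabla h_0+t\nabla b)\cdot V-\psi(t)\Div(bV)\big)=\frac{(-\nabla h_0,1)}{1+|\nabla h_0|^2}+o(1)\quad\text{as }|x'|\to\infty .
\]
Set $a:=\max\{|z|,(1+|\nabla h_0|^2)^{-1/2}\}$ on $G'$, extended periodically to $G'+\Z^d$, and $a:=\|z\|_\infty+1$ elsewhere. This function is upper semicontinuous and bounded away from zero. For small $\eps_i$ we have
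$|z+\sum_i\eps_iw_i|\le a$ a.e. Hence $C_a$ contains a neighborhood of $e_d$ in the hyperplane $\{\xi\cdot p=1\}$. It remains to show that $\int_\T\sigma\cdot p\le1$ for every periodic $\sigma$ with $\Div\sigma=0$ and $|\sigma|\le a$.

Let $\kappa:=\min\{1,(3t-1)^+\}$. Then
\[
\int_\R a|\nabla\kappa|\,dx_d=3\int_{1/3}^{2/3}a\,\sqrt{1+|\nabla h_0+t\nabla b|^2}\,dt\longrightarrow1\qquad\text{as }|x'|\to\infty .
\]
Let $\kappa_R:=\min\{1,(p\cdot x)^+/\sqrt R\}$ and $\eta_R(x):=\eta(x'/R)$, where $0\le\eta\in C_c^\infty(\R^{d-1})$ has integral $1$. For large $R$, the function $\kappa-\kappa_R$ vanishes outside $\{|p\cdot x|\le\sqrt R\}$. Since $\Div\sigma=0$,
\[
\int\eta_R\,\sigma\cdot\nabla\kappa_R=\int\eta_R\,\sigma\cdot\nabla\kappa+\int(\kappa-\kappa_R)\,\sigma\cdot\nabla\eta_R\le(1+o(1))R^{d-1}+O(R^{d-3/2}).
\]
By periodicity, the left-hand side equals $(\int_\T\sigma\cdot p+o(1))R^{d-1}$. This concludes the proof.
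\end{proof}

\section{G-closure of isotropic perimeter functionals}\label{secG}

The stable norms of isotropic energies are dense among all norms \cite[Section 7]{CGN}. We ask here which ones are attained exactly, in terms of the Wulff shape $\partial\p(0)$. The next statement extends to all dimensions, in the lower
semicontinuous class, the description of the polygons given in \cite{JTY,TY} for continuous $a$.

\begin{corollary}
A symmetric polytope $W\subset\R^d$ with nonempty interior is the Wulff shape of an integrand $a(x)|\xi|$ satisfying (A1), with $a$ lower semicontinuous, if and only if all its facets have rational normals.
\end{corollary}
\begin{proof}
If $p$ is the normal of a facet, then $\dim\partial\p(p)=d-1$, so $p$ is rational by Theorem~\ref{main}. For the converse we adapt the construction of \cite[Section 7]{CGN}. Let $\pm p_i\in\Z^d$ be normals to the facets, and let $h_W$ be the support
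function of $W$. Let $a(x)$ be the least of the numbers $h_W(p_i)/|p_i|$ for which $p_i\cdot x\in\Z$, and $a(x):=\max_{\xi\in W}|\xi|$ if there is no such $i$. For $u\in BV_\loc$, the measure $Du$ restricted to a hyperplane is normal to it, and it does not charge
the intersection of two distinct hyperplanes. So the constant fields in $W$ are admissible, and $\p\ge h_W$. The function $\lfloor p_i\cdot x\rfloor$ gives $\p(p_i)\le h_W(p_i)$. Hence $\partial\p(0)=W$.
\end{proof}

For measurable $a$, irrational faces do occur, by Proposition~\ref{usc}. Nevertheless, not every shape is possible. When $d=2$, a rotation by $\pi/2$ turns \eqref{Ca} into the set of mean gradients of the functions $f$ with $\nabla f$ periodic and $|\nabla f|\le a$
a.e. This is the set considered in \cite{TY} for the speed $1/a$, with the constraint understood almost everywhere. The following result thus answers in the negative the question of \cite[Section 1.4]{TY} on bounded measurable speeds.

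\begin{proposition}\label{para}
Let $d=2$, and let $a$ be measurable and periodic with $c_0\le a\le c_0^{-1}$. If $C_a$ is a parallelogram, then all its sides have rational normals.
\end{proposition}
\begin{proof}
By \cite{BDM}, see also \cite{AmB}, the $L^1$-relaxation of $\int_Aa|\nabla u|$ has the form $\int_AF(x,Du)$, with $F$ satisfying (A1) and (A2). A periodic divergence-free field is admissible for $F$ if and only if $|z|\le a$ a.e. Hence the stable norm of $F$ is $\p_a$.

Let $\pm\xi_1,\pm\xi_2$ be the vertices. Let $p$ and $p'$ be outer normals to $[\xi_1,\xi_2]$ and $[\xi_1,-\xi_2]$, and suppose that $p$ is not rational. Take $z_1,z_2\in X$ with means $\xi_1,\xi_2$, and set $z:=(z_1+z_2)/2$ and $z':=(z_1-z_2)/2$. These are calibrations
in the directions $p$ and $p'$ respectively. Moreover $z'=\nabla^\perp f$, where $f$ is Lipschitz and $f-\lambda p\cdot x$ is periodic for some $\lambda\ne0$.

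Let $u$ be a corrector in the direction $p$, and let $E_s:=\{u>s\}$. We claim that $u$ is Lipschitz. Both $z_1$ and $z_2$ calibrate $E_s$, so $\Div(\chi_{E_s}\nabla^\perp f)=0$. For $g$ smooth and $\psi\in C_c^\infty$, this gives
\[
\int g(f)\,\nabla^\perp\psi\cdot D\chi_{E_s}=\int_{E_s}\nabla^\perp f\cdot\nabla\big(g'(f)\psi\big)=0 .
\]
By approximation, $D\chi_{E_s}\restr\{f>c\}$ is closed for every $c$. By Lemma~\ref{connected} and \eqref{dens}, $f$ equals a constant $T(s)$ on $\partial E_s$. The function $T$ is right-continuous, by the convergence of boundaries, and
$T(s+p\cdot q)=T(s)+\lambda p\cdot q$ for $q\in\Z^2$. Since $p\cdot\Z^2$ is dense in $\R$, the function $T(s)-\lambda s$ is constant. Hence $\dist(\partial E_s,\partial E_{s'})\ge|\lambda||s-s'|/\|\nabla f\|_\infty$, which proves the claim.

We now have $z\cdot\nabla u=F(x,\nabla u)\ge c_0|\nabla u|$ a.e. So $|z|\ge c_0$ where $\nabla u\ne0$, and therefore $|\nabla u|\le C|z|^2$. Also $|z|^2+|z'|^2\le a^2$, whence $|z|^2\le C(a-|z'|)$. Let $u_n=p'\cdot x+v_n$ be a smooth minimizing sequence for $\p_a(p')$. Then
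\[
|\det(p,p')|=\Big|\int_\T\det(\nabla u,\nabla u_n)\Big|\le C\int_\T\big(a|\nabla u_n|-z'\cdot\nabla u_n\big)\longrightarrow0 .
\]
This contradicts the linear independence of $p$ and $p'$.
\end{proof}

\medskip\noindent\textbf{Note on Section~\ref{laminar}.} In the non-elliptic case, the example against strict convexity is analytic, while the example against the alternative is proved only to be $C^\infty$. The word ``analytic'' in the
last item of the introduction applies to the former. The aside on trigonometric polynomials in Section~\ref{laminar} is not proved and is not claimed as a result.

\end{document}
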